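\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}

\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[A derived Pitt theorem]{A derived Pitt theorem and singular twisted sums of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Pitt's compactness theorem holds in every homological degree: the natural map $\Ext^n_{\fK}(X,Y)\to\Ext^n(X,Y)$ is bijective for all $n$ when $(X,Y)$ is $(c_0,\ell_1)$ or $(\ell_p,\ell_q)$ with $q<p<\infty$, and for large classes of spaces containing these pairs. It follows that no quotient map with kernel $\ell_1$ and infinite dimensional range is strictly singular.
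\end{abstract}

\maketitle

\section{Introduction}

\subsection{Purpose}
By Pitt's theorem \cite{pitt}, all operators $\ell_p\to\ell_q$ and $c_0\to\ell_q$ are compact when $1\le q<p<\infty$. The operators from $X$ to $Y$ form the degree zero part of a graded object, whose other parts are the spaces $\Ext^n(X,Y)$. Continuing \cite{cgs}, Cabello S\'anchez, Castillo, Salguero-Alarc\'on and Trejo-Arroyo \cite{ccst} have constructed the corresponding object for the ideal $\fK$ of compact operators, together with natural maps
$$
\eta^n:\Ext^n_{\fK}(X,Y)\longrightarrow\Ext^n(X,Y).
$$
The extensions in the range of $\eta^n$ are called \emph{compact}. In this language Pitt's theorem says that $\eta^0$ is bijective.

It is shown in \cite{ccst} that $\eta^1$ need not be injective or surjective. Problems 1 and 2 of that paper ask for spaces for which $\eta^1$ is nonzero and injective, and for spaces for which it is nonzero and surjective. The test case for the second problem is whether every exact sequence
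\begin{equation}\label{eq:test}
0\longrightarrow\ell_1\longrightarrow Z\longrightarrow c_0\longrightarrow0
\end{equation}
is compact. Problem 3 is the earlier question of whether such a sequence can be \emph{singular}, that is, can have strictly singular quotient map; see also \cite[\S 5.2]{cs}.

We answer these questions by extending Pitt's theorem to all degrees. Below, $p$-AUS means asymptotically uniformly smooth of power type $p$ under some equivalent norm (Section~\ref{sec:aus}).

\begin{thm}\label{main}
Let $X$ and $W$ be Banach spaces satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $X$ is isomorphic to a subspace of $c_0$ and $W$ contains no copy of $\ell_1$;
\item[(b)] $X$ is $p$-AUS and $W$ is $r$-AUS or has type $r$, where $1/p+1/r<1$;
\item[(c)] $X$ is $p$-AUS for some $p>2$ and $W$ is a $C^*$-algebra (for real scalars, the self-adjoint part of one).
\end{itemize}
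Then, for every $n\ge0$, the natural maps
$$
\Ext^n_{\fK}(X,W^*)\to\Ext^n(X,W^*)\qquad\text{and}\qquad
\Ext^n_{\fK}(W,X^*)\to\Ext^n(W,X^*)
$$
are bijective.
\end{thm}

Since $\Ext(c_0,\ell_1)\ne0$ \cite[Proposition 5.2.20]{hmbst}, the pair $(c_0,\ell_1)$ solves the first two problems. Compact sequences are not singular, so the third has a negative answer. In fact, either end of \eqref{eq:test} can be varied widely:
\begin{itemize}
\item No sequence $0\to\ell_1\to Z\to X\to0$ with $X$ infinite dimensional is singular.
\item No sequence $0\to Y\to Z\to c_0\to0$ is singular if $Y$ is reflexive, a separable dual, or the predual of a von Neumann algebra.
\end{itemize}

In degree zero, results like Theorem~\ref{main} are classical; see \cite{pitt,ros,jlps}. The higher degrees are not a formal consequence of degree zero (Section~\ref{sec:remarks}). The closest earlier lifting results that we know of are due to Pisier \cite{pisier83}, who lifted Rademacher sums across kernels of nontrivial type, and to Johnson \cite{johnson}, who treated kernels with local unconditional structure inside lattices of finite cotype. Neither applies to a copy of $\ell_1$ in an arbitrary space.

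\subsection{Summary}
Section~\ref{sec:back} restates the theorem as the exactness of a complex of operators modulo compact operators. By duality, a failure of exactness produces vector-valued chains with small boundary that live in subspaces of arbitrarily large finite codimension. Section~\ref{sec:product} contains the main idea: such chains can be multiplied like independent random variables. Section~\ref{sec:proof} uses these products to prove Theorem~\ref{main}.

Section~\ref{sec:appl} gives the applications. Besides those above, we show that a singular sequence $0\to\ell_q\to Z\to\ell_p\to0$, with $p,q$ finite, exists only when $1<p=q$. We also determine for which classical spaces $\eta^1$ is injective or surjective. Section~\ref{sec:remarks} answers the remaining Problem 4 of \cite{ccst}, on duality, and lists two questions.

\subsection{Notational conventions}
All spaces are Banach spaces and subspaces are closed. A \emph{cofinite} subspace is one of finite codimension. The closed unit ball of $X$ is $B_X$. We write $\fL$ for bounded operators, and $T\equiv T'$ means that $T-T'$ is compact. A \emph{metric quotient} is an operator that maps the open unit ball onto the open unit ball. The unit vectors of $\ell_1(\Gamma)$ are denoted by $e_\gamma$. The group $\Delta_N=\{\pm1\}^N$ carries the uniform probability, and its characters are $\eps_S=\prod_{j\in S}\eps_j$.

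\section{Background}\label{sec:back}

\subsection{Operators modulo compact operators}
We begin with a well-known fact.

\begin{lem}\label{lift}
Let $A\to B$ be a metric quotient. Every operator $T:\ell_1(\Gamma)\to B$ has a lifting to $A$ of norm at most $2\|T\|$, which can be chosen compact if $T$ is compact.
\end{lem}

\begin{proof}
For the first assertion, lift each $Te_\gamma$. If $T\ne0$ is compact, it is a norm limit of operators that take finitely many values on the unit vectors $e_\gamma$. Hence it is the sum of a series $\sum T_i$ of such operators with $\sum\|T_i\|<2\|T\|$. Lift the finitely many values of each $T_i$, almost preserving their norms.
\end{proof}

Put $\fC(A,B)=\fL(A,B)/\fK(A,B)$. By the lemma, the functors $\fL(P,-)$ and $\fK(P,-)$ are exact for $P=\ell_1(\Gamma)$, and therefore so is $\fC(P,-)$.

Let $\dots\to P_1\to P_0\to X\to0$ be a projective resolution. (Our indices start at $0$, those of \cite{ccst} at $1$.) The spaces $\Ext^n(X,Y)$ and $\Ext_{\fK}^n(X,Y)$ are the cohomology spaces of $\fL(P_\bullet,Y)$ and $\fK(P_\bullet,Y)$, and $\eta^n$ is induced by the inclusion. By the long cohomology sequence, all the maps $\eta^n$ are bijective if and only if
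\begin{equation}\label{eq:calkin}
0\longrightarrow\fC(P_0,Y)\longrightarrow\fC(P_1,Y)\longrightarrow\fC(P_2,Y)\longrightarrow\cdots
\end{equation}
is exact. We then call $(X,Y)$ a \emph{Pitt pair}. In each variable this property passes to isomorphic spaces, finite direct sums and complemented subspaces.

\begin{lem}\label{sym}
$(X,W^*)$ is a Pitt pair if and only if $(W,X^*)$ is.
\end{lem}

\begin{proof}
Let $P_\bullet$ and $P'_\bullet$ be projective resolutions of $X$ and $W$. By Schauder's theorem, transposition identifies $\fC(A,B^*)$ with $\fC(B,A^*)$. Consider the first quadrant double complex $\fC(P_i,(P'_j)^*)=\fC(P'_j,P_i^*)$. For fixed $i$ it is a resolution of $\fC(P_i,W^*)$, because $\fC(P_i,-)$ is exact. For fixed $j$ it is likewise a resolution of $\fC(P'_j,X^*)$. Thus $\fC(P_\bullet,W^*)$ and $\fC(P'_\bullet,X^*)$ both have the cohomology of the total complex.
\end{proof}

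It suffices to prove Theorem~\ref{main} for real scalars. Indeed, a projective resolution over $\mathbb C$ is also one over $\mathbb R$. The projection $u\mapsto\frac12(u-iui)$ makes \eqref{eq:calkin} a direct summand of its real counterpart. Conditions (a) and (b) pass to the underlying real spaces, and a $C^*$-algebra is the real direct sum of two copies of its self-adjoint part. \emph{Scalars are real until the end of Section~\ref{sec:proof}.}

\subsection{A resolution with finite supports}\label{sec:res}
Put $P_{-1}=X$ and $d_{-1}=0$, and declare all vectors of $X$ to be finitely supported. For $k\ge0$, let $\Gamma_k=\Gamma_k(X)$ be the set of finitely supported norm one vectors in $\ker d_{k-1}$, and define
$$
P_k=P_k(X)=\ell_1(\Gamma_k),\qquad d_k:P_k\to P_{k-1},\qquad d_ke_\gamma=\gamma.
$$
In particular $\Gamma_0$ is the unit sphere of $X$. The $d_k$ are contractions and preserve finite supports. For a finitely supported $z\in\ker d_{k-1}$ put $[z]=\|z\|e_{z/\|z\|}\in P_k$, with $[0]=0$. Then
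\begin{equation}\label{eq:bracket}
d_k[z]=z,\qquad \|[z]\|=\|z\|.
\end{equation}

Finitely supported vectors are dense in $\ker d_k$. Indeed, if $z'$ is a finite truncation of $z\in\ker d_k$, then $z'-[d_kz']$ belongs to $\ker d_k$ and is within $2\|z-z'\|$ of $z$. It follows from \eqref{eq:bracket} that each $d_k:P_k\to\ker d_{k-1}$ is a metric quotient. So $P_\bullet(X)$ is a projective resolution, and it is the one we use from now on. If $X_0$ is a subspace of $X$, then $\Gamma_k(X_0)\subset\Gamma_k(X)$ and $P_\bullet(X_0)$ is a subcomplex of $P_\bullet(X)$.

We write $\partial$ for the differential without the augmentation: $\partial=d_k$ on $P_k$ for $k\ge1$, and $\partial=0$ on $P_0$.

\subsection{Asymptotic smoothness}\label{sec:aus}
Let $1<p<\infty$. A space $X$ is \emph{$p$-AUS} if, under some equivalent norm, there is a constant $c$ with the following property. For each unit vector $x$ and each $t>0$ there is a cofinite $X_0$ such that $\|x+ty\|\le1+ct^p$ for all $y\in B_{X_0}$. We always use such a norm. The space $\ell_p$ is $p$-AUS, $L_p$ is $\min(p,2)$-AUS, and $c_0$ is $p$-AUS for every $p$; see \cite{jlps}.

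For nonempty finite sets $A_1,\dots,A_N\subset B_X$ put
$$
a(A_1,\dots,A_N)=\max\Big\{\Big\|\sum_{j\le N}\eps_jx_j\Big\|:\ x_j\in A_j,\ \eps\in\Delta_N\Big\}.
$$
A \emph{rule} assigns a cofinite subspace $X_j$ to each list $A_1,\dots,A_{j-1}$. A sequence $(A_j)$ \emph{obeys} the rule if $A_j\subset B_{X_j}$ for all $j$.

\begin{lem}\label{rule}
\emph{(i)} If $X\subset c_0$, there is a rule such that every sequence obeying it satisfies $a(A_1,\dots,A_N)\le2$ for all $N$.

\emph{(ii)} If $X$ is $p$-AUS, the same holds with the bound $(2+c)N^{1/p}$.
\end{lem}

\begin{proof}
(i) Let $X_j$ consist of the vectors of $X$ vanishing at every coordinate $k$ such that $|x(k)|>2^{-i}$ for some $i<j$ and $x\in A_i$. There are finitely many such $k$. At a given coordinate, the terms of $\sum\eps_ix_i$ are bounded by $2^{-i}$ until the first exception, and vanish after it.

(ii) Choose $X_j$ so that $\|x+y\|\le\|x\|+c\|x\|^{1-p}$ for all $y\in B_{X_j}$ and each of the finitely many nonzero sums $x=\sum_{i<j}\eps_ix_i$. Given a sum of length $N$, consider its last partial sum of norm at most $N^{1/p}$. The next term increases the norm by at most $1$, and each later term increases it by at most $cN^{1/p-1}$.
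\end{proof}

\section{Products of chains}\label{sec:product}

\subsection{Chains as random vectors}
An \emph{$n$-chain on $(X,W)$} is a finitely supported function $w:\Gamma_n(X)\to W$, normed by $\|w\|=\sum_\gamma\|w(\gamma)\|$. We regard it as an element of the projective tensor product $P_n\widehat\otimes W$. An operator $T$ between $\ell_1$-spaces acts on such tensors as $T\otimes\one_W$, with the same norm; we denote this action by $T$ again. For $u:P_n\to W^*$ we put
$$
\langle u,w\rangle=\sum_\gamma\langle ue_\gamma,w(\gamma)\rangle.
$$

We attach two objects to a nonzero $n$-chain $w$ with $\|w\|\le1$.
\begin{itemize}
\item Let $\Gamma_n(w)$ be the support of $w$. For $k=n,\dots,1$, let $\Gamma_{k-1}(w)$ be the union of the supports of the vectors $\gamma\in\Gamma_k(w)$. The \emph{base} of $w$ is $\Gamma_0(w)$. It is a nonempty finite subset of the sphere of $X$.
\item On its support write $w=mg$, where $m(\gamma)=\|w(\gamma)\|/\|w\|$ is a probability and $g$ takes values in $B_W$. The \emph{law} of $w$ is the law of the random vector $\eps g(\gamma)$, where $\gamma$ has distribution $m$ and $\eps$ is an independent random sign.
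\end{itemize}

\subsection{The product inequality}
In this subsection $S$ runs over the subsets of $\{1,\dots,N\}$ of odd cardinality. We consider maps $G:W^N\to W$ of the form
\begin{equation}\label{eq:G}
G(y_1,\dots,y_N)=\sum_SG_S\big((y_j)_{j\in S}\big),\qquad G_{\{j\}}=\beta_j\one_W,
\end{equation}
where each $G_S:W^S\to W$ is a bounded multilinear map and the $\beta_j$ are scalars.

\begin{prop}\label{product}
Let $0<\delta\le1$, and let $u:P_n(X)\to W^*$ satisfy $\|u\|\le1$ and $\|u\partial\|\le\delta$. Let $w_1,\dots,w_N$ be nonzero $n$-chains with $\|w_j\|\le1$ and $\|\partial w_j\|\le\delta$. Put $a=a(\Gamma_0(w_1),\dots,\Gamma_0(w_N))$, and let $f_1,\dots,f_N$ be independent random vectors with the laws of $w_1,\dots,w_N$. Then every $G$ as in \eqref{eq:G} satisfies
$$
\Big|\sum_{j\le N}\beta_j\langle u,w_j\rangle\Big|\le a\,\E\|G(f_1,\dots,f_N)\|+4(n+1)\,a\,\delta\sum_S\|G_S\|.
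$$
\end{prop}

\begin{proof}
\emph{Step 1: a product complex.}
For $0\le k\le n$ put
$$
\Gamma^j_k=\Gamma_k(w_j),\qquad \Pi_k=\prod_{j\le N}\Gamma_k^j,\qquad F_k=L_1\big(\Delta_N;\ell_1(\Pi_k)\big).
$$
For $k\ge1$ define $D^j_k,|D^j_k|:\ell_1(\Gamma^j_k)\to\ell_1(\Gamma^j_{k-1})$ by $D^j_ke_\gamma=\gamma$ and $|D^j_k|e_\gamma=|\gamma|$, the coordinatewise modulus. Consider the operator
$$
L_1\big(\Delta_1;\ell_1(\Gamma^j_k)\big)\to L_1\big(\Delta_1;\ell_1(\Gamma^j_{k-1})\big),\qquad
z_0+\eps z_1\mapsto|D^j_k|z_0+\eps D^j_kz_1.
$$
Up to sign, the extreme points of the unit ball of its domain are the functions $(1\pm\eps)e_\gamma$. Their images $|\gamma|\pm\eps\gamma$ are nonnegative and have norm one. So this operator is a contraction.

The tensor product of these $N$ operators between $L_1$-spaces is a contraction $M_k:F_k\to F_{k-1}$. It is given by
\begin{equation}\label{eq:M}
M_k(\eps_Sz)=\eps_SD^S_kz,\qquad D^S_k=\bigotimes_{j\in S}D^j_k\otimes\bigotimes_{j\notin S}|D^j_k|.
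\end{equation}
Let $C^S_k=\{\eps_Sz:z\in\ell_1(\Pi_k)\}$ and $C_k=\bigoplus_SC^S_k\subset F_k$. Each $C_k^S$ is isometric to $\ell_1(\Pi_k)$. The space $C_k$ consists of the odd functions of $\eps$. These are determined by their values on half of $\Delta_N$, so $C_k$ is also isometric to a finite dimensional $\ell_1$-space. Since $S\neq\emptyset$ and $D^j_{k-1}D^j_k=0$, we have $M_{k-1}M_k=0$ on $C_k$ for $k\ge2$.

Define the augmentation $M_0:C_0\to X$ by
$$
M_0\varphi=\E_\eps\sum_{x\in\Pi_0}\varphi(\eps,x)\,(\eps_1x_1+\dots+\eps_Nx_N).
$$
Then $\|M_0\|\le a$. Define also contractions $\theta^S_k:C^S_k\to P_k$ by
$$
\theta_k^{\{j\}}\big(\eps_je_{(\gamma_1,\dots,\gamma_N)}\big)=e_{\gamma_j},\qquad \theta^S_k=0\quad\text{if }|S|>1.
$$
The operators $|D^i_k|$ preserve the sum of the coordinates. Hence, on $C^S_\bullet$,
$$
d_k\theta^S_k=\theta^S_{k-1}M_k\quad(k\ge1),\qquad d_0\theta^S_0=M_0.
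$$
In particular $M_0M_1=0$ on $C_1$ when $n\ge1$.

\medskip

\emph{Step 2: comparison with the resolution.}
Apply \eqref{eq:bracket} successively on the unit vector bases of $C_0,\dots,C_n$. We obtain operators $\Lambda_k:C_k\to P_k$, with finitely supported values, such that
$$
d_0\Lambda_0=M_0,\qquad d_k\Lambda_k=\Lambda_{k-1}M_k,\qquad\|\Lambda_k\|\le a.
$$
On $C^S_\bullet$ the chain maps $\Lambda$ and $\theta^S$ lift the same augmentation. So \eqref{eq:bracket} gives, again inductively, operators $h^S_k:C^S_k\to P_{k+1}$ with
\begin{equation}\label{eq:homotopy}
d_{k+1}h^S_k=\Lambda_k-\theta^S_k-h^S_{k-1}M_k\quad\text{on }C^S_k,\qquad h^S_{-1}=0.
\end{equation}
Indeed, by the preceding step of the induction, the right-hand side takes finitely supported values in $\ker d_k$. We have $\|h_k^S\|\le a+1+\|h^S_{k-1}\|$ and $a\ge1$. Therefore $\|h^S_k\|\le2(k+1)a$.

\medskip

\emph{Step 3: the product chain.}
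Write $w_j=m_jg_j$ as above, and define on $\Delta_N\times\Pi_n$
$$
w(\eps,\gamma)=G\big(\eps_1g_1(\gamma_1),\dots,\eps_Ng_N(\gamma_N)\big)\prod_{j\le N}m_j(\gamma_j).
$$
This is an element of $C_n\widehat\otimes W$ of norm $\E\|G(f_1,\dots,f_N)\|$. Consequently
\begin{equation}\label{eq:first}
|\langle u,\Lambda_nw\rangle|\le a\,\E\|G(f_1,\dots,f_N)\|.
\end{equation}
By multilinearity $w=\sum_Sw^S$, where
$$
w^S(\eps,\gamma)=\eps_S\,G_S\big((w_j(\gamma_j))_{j\in S}\big)\prod_{j\notin S}m_j(\gamma_j).
$$
Thus $w^S\in C^S_n\widehat\otimes W$ and $\|w^S\|\le\|G_S\|$. Also $\theta_n^{\{j\}}w^{\{j\}}=\beta_jw_j$.

If $n\ge1$, then \eqref{eq:M} shows that $M_nw^S$ is given by the same formula as $w^S$, with $\partial w_j$ in place of $w_j$ and the probability $|D^j_n|m_j$ in place of $m_j$. Hence $\|M_nw^S\|\le\delta^{|S|}\|G_S\|\le\delta\|G_S\|$. Now \eqref{eq:homotopy} yields
$$
|\langle u,(\Lambda_n-\theta^S_n)w^S\rangle|
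\le|\langle u\partial,h^S_nw^S\rangle|+|\langle u,h^S_{n-1}M_nw^S\rangle|
\le4(n+1)a\delta\|G_S\|,
$$
where the second summand is absent for $n=0$. Sum over $S$ and use \eqref{eq:first}.
\end{proof}

\section{The derived Pitt theorem}\label{sec:proof}

\subsection{Cofinite subspaces}
We need to move between $X$ and its cofinite subspaces with bounds that do not depend on the codimension. The next three lemmas do this without any approximation property.

\begin{lem}\label{five}
Let $\pi:A\to B$ be a metric quotient and let $V\subset A$ be cofinite. There is a cofinite $U\subset B$ such that every $b\in U$ has a preimage in $V$ of norm at most $5\|b\|$.
\end{lem}

\begin{proof}
Let $K=\ker\pi$ and let $\phi:A\to A/V$ be the quotient map. The subspace $V+K$ is closed, so $\pi(V)$ is cofinite. Suppose that the lemma fails. For each cofinite $U\subset\pi(V)$ choose a unit vector $b_U\in U$ with no preimage in $5B_V$, and choose $a_U\in2B_A$ with $\pi a_U=b_U$.

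The net $(b_U)$, directed by reverse inclusion, is weakly null. So any weak* cluster point of $(a_U)$ in $A^{**}$ lies in $2B_{K^{\perp\perp}}$. Since $\phi$ has finite rank, Goldstine's theorem gives $U$ and $k\in2B_K$ with $\|\phi(a_U-k)\|$ as small as we wish. As $a_U\in V+K$, the vector $\phi(a_U-k)$ belongs to the finite dimensional space $\phi(K)$. If it is small enough, it equals $\phi(k')$ for some $k'\in B_K$. Then $a_U-k-k'\in5B_V$ is a preimage of $b_U$, a contradiction.
\end{proof}

Let $X_0$ be a subspace of $X$. Operators $\rho_k:P_k(X_0)\to P_k(X)$, $-1\le k\le m$, will be said to form a \emph{controlled chain map} if $\rho_{-1}$ is the inclusion, $d_k\rho_k=\rho_{k-1}d_k$ for $k\ge0$, and $\|\rho_k\|\le5^{k+1}$.

\begin{lem}\label{far}
Let $\tau:P_m(X)\to Y$ be compact and let $\delta>0$. There are a cofinite $X'\subset X$ and a controlled chain map $\rho_k:P_k(X')\to P_k(X)$, $k\le m$, such that $\|\tau\rho_m\|\le\delta$.
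\end{lem}

\begin{proof}
Choose a cofinite $V_m\subset P_m$ on which $\tau$ has norm at most $5^{-m-1}\delta$. Given $V_k$, apply Lemma~\ref{five} to $d_k:P_k\to\ker d_{k-1}$. By the Hahn--Banach theorem the resulting subspace has the form $V_{k-1}\cap\ker d_{k-1}$, with $V_{k-1}$ cofinite in $P_{k-1}$. Put $X'=V_{-1}$.

Now work upwards. Suppose that $\rho_{k-1}$ takes values in $V_{k-1}$, and let $\gamma\in\Gamma_k(X')$. Then $\rho_{k-1}\gamma\in V_{k-1}\cap\ker d_{k-1}$. Let $\rho_ke_\gamma$ be a preimage of this vector in $V_k$, of norm at most $5\|\rho_{k-1}\gamma\|$.
\end{proof}

\begin{lem}\label{back}
For each $n\ge0$ there is a constant $c_n\ge1$ with the following property. Let $X_0\subset X$ be cofinite and let $\rho_k:P_k(X_0)\to P_k(X)$, $k\le n$, be a controlled chain map. Then for $0\le k\le n$ there are operators
$$
\psi_k:P_k(X)\to P_k(X_0),\qquad h_k:P_k(X)\to P_{k+1}(X)
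$$
of norm at most $c_n$ such that, with $h_{-1}=0$,
$$
\partial\psi_k\equiv\psi_{k-1}\partial\quad(k\ge1),\qquad
\one-\rho_k\psi_k\equiv\partial h_k+h_{k-1}\partial\quad(k\ge0).
$$
\end{lem}

\begin{proof}
We use the following observation, valid for every space $E$. \emph{If $T:\ell_1(\Gamma)\to P_k(E)$ and $d_kT$ is compact, there is $T':\ell_1(\Gamma)\to P_{k+1}(E)$ with $d_{k+1}T'\equiv T$ and $\|T'\|\le6\|T\|$.} Indeed, Lemma~\ref{lift} gives a compact $\kappa$ with $d_k\kappa=d_kT$ and $\|\kappa\|\le2\|T\|$. Then $T-\kappa$ takes values in $\ker d_k$ and can be lifted through $d_{k+1}$.

In the same way, the composition $P_0(X)\to X\to X/X_0$ has a compact lifting $\kappa$ to $X$ of norm at most $2$. Let $\psi_0$ be a lifting of $d_0-\kappa:P_0(X)\to X_0$ of norm at most $6$. Then $d_0\psi_0\equiv d_0$.

For $k\ge1$ the operator $d_{k-1}\psi_{k-1}d_k$ is compact by induction. We obtain $\psi_k$ by applying the observation to $T=\psi_{k-1}d_k$.

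We obtain $h_k$ by applying it to $T=\one-\rho_k\psi_k-h_{k-1}\partial$. This is legitimate: for $k=0$ we have $d_0T=d_0-d_0\psi_0\equiv0$, and for $k\ge1$
$$
d_kT\equiv(\one-\rho_{k-1}\psi_{k-1}-\partial h_{k-1})d_k\equiv h_{k-2}\partial d_k=0.
$$
The resulting bounds on the norms depend only on $k$.
\end{proof}

\subsection{Chains with small boundary}
The geometric hypotheses are used only in the next proposition. For (a) we need a theorem of Pisier \cite{pisier78}: if $W$ contains no copy of $\ell_1$, then neither does the Bochner space $L_2([0,1];W)$.

\begin{prop}\label{small}
Let $X,W$ be as in Theorem~\ref{main}, let $n\ge0$ and let $0<\alpha\le1$. There is $\delta\in(0,1]$ with the following property. Let $X'\subset X$ be cofinite, and let $u:P_n(X')\to W^*$ satisfy $\|u\|\le1$ and $\|u\partial\|\le\delta$. Then there are cofinite subspaces $X_0\subset X'$ and $W_0\subset W$ such that
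\begin{equation}\label{eq:small}
\langle u,w\rangle\le\alpha\big(\|w\|+\delta^{-1}\|\partial w\|\big)
\end{equation}
for every $n$-chain $w$ on $(X_0,W_0)$.
\end{prop}

Here, in case (a), $X$ is given the norm inherited from $c_0$.

\begin{proof}
We specify $\delta$ in each case below. Suppose that the conclusion fails for some $X'$ and $u$. By homogeneity, on every pair $(X_0,W_0)$ of cofinite subspaces there is a chain $w$ with
$$
\|w\|\le1,\qquad\|\partial w\|\le\delta,\qquad\langle u,w\rangle>\alpha.
$$
Its base lies in $X_0$, and its law is supported by a finite subset of $B_{W_0}$. We can therefore choose such chains $w_1,w_2,\dots$ successively so that their bases obey the rule of Lemma~\ref{rule} for $X$. When $W$ is $r$-AUS, we also make the supports of their laws obey the rule for $W$. Let $f_1,f_2,\dots$ be independent random vectors on $[0,1]$ with these laws.

Let $G$ be as in \eqref{eq:G}, with $\beta_j\ge0$ and $\sum_{j\le N}\beta_j=1$. Proposition~\ref{product} gives
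\begin{equation}\label{eq:contra}
\alpha<a_N\,\E\|G(f_1,\dots,f_N)\|+4(n+1)a_N\delta\sum_S\|G_S\|,
\end{equation}
where $a_N=2$ in case (a) and $a_N=(2+c)N^{1/p}$ in the other two cases.

\medskip

(a) Take $\delta=\alpha/(16(n+1))$ and $G(y)=\sum\beta_jy_j$. By \eqref{eq:contra}, every convex combination of the $f_j$ satisfies $\E\|\sum\beta_jf_j\|>\alpha/4$. The $f_j$ are independent and symmetric, so for arbitrary real coefficients
$$
\frac\alpha4\sum|\beta_j|\le\Big\|\sum\beta_jf_j\Big\|_{L_2(W)}\le\sum|\beta_j|.
$$
This contradicts Pisier's theorem.

\medskip

(b) Take $G(y)=N^{-1}\sum y_j$. The type inequality, or Lemma~\ref{rule} for $W$, gives $\E\|G(f_1,\dots,f_N)\|\le c'N^{1/r-1}$, where $c'$ depends only on $W$. Since $1/p+1/r<1$, we can fix $N$ with $c'a_NN^{1/r-1}\le\alpha/2$. Then $\delta=\alpha/(8(n+1)a_N)$ contradicts \eqref{eq:contra}.

\medskip

(c) We use a Riesz product with imaginary coefficients, a classical device that also appears in \cite{cs}. Working in the unitization of the algebra, put
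$$
H(y)=\frac1{\sqrt N}\Im\prod_{j=1}^N\Big(1+\frac{iy_j}{\sqrt N}\Big),\qquad G(y)=\frac{H(y)-H(-y)}2,
$$
where the product is taken in increasing order and $\Im b=(b-b^*)/2i$. Expanding the product shows that $G$ has the form \eqref{eq:G}, with $\beta_j=1/N$ and $\|G_S\|\le1$.

For a self-adjoint contraction $y$ we have $\|1+iy/\sqrt N\|^2\le1+1/N$. Hence $\|G\|\le\sqrt{e/N}$ on $(B_W)^N$. Since $p>2$, we can fix $N$ with $a_N\sqrt{e/N}\le\alpha/2$. Then $\delta=2^{-N}\alpha/(8(n+1)a_N)$ contradicts \eqref{eq:contra}.

In all three cases $\delta$ is independent of $X'$ and $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{sym}, it suffices to prove that \eqref{eq:calkin} is exact for $Y=W^*$. Fix $n\ge0$. Throughout the proof, terms of the form $v\partial$ with $v$ defined in degree $n-1$ are zero when $n=0$.

\medskip

\noindent\emph{Claim. There is a constant $\lambda$ such that every $u:P_n(X)\to W^*$ with $u\partial$ compact can be written as}
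$$
u\equiv u_1+v_1\partial,\qquad\|u_1\|\le\tfrac12\|u\|,\qquad\|v_1\|\le\lambda\|u\|.
$$

Put $b=5^{n+1}$ and $\alpha=1/(2bc_n)$, and let $\delta$ be given by Proposition~\ref{small}. We may assume that $\|u\|=1$. Apply Lemma~\ref{far} to $\tau=u\partial$, with $m=n+1$, to obtain $X'$ and $\rho$. The operator $u'=b^{-1}u\rho_n$ satisfies
$$
\|u'\|\le1,\qquad\|u'\partial\|=b^{-1}\|u\partial\rho_{n+1}\|\le\delta.
$$
So \eqref{eq:small} holds for $u'$ on some pair $(X_0,W_0)$ of cofinite subspaces.

Consider the functional $(w,\partial w)\mapsto\langle u',w\rangle$, where $w$ is a chain on $(X_0,W_0)$. By the Hahn--Banach theorem it extends to
$$
\big(P_n(X_0)\widehat\otimes W\big)\oplus\big(P_{n-1}(X_0)\widehat\otimes W\big),
$$
remaining dominated by $(w,w')\mapsto\alpha\|w\|+\alpha\delta^{-1}\|w'\|$. (For $n=0$, omit the second summand.) The extension is given by operators $u'':P_n(X_0)\to W^*$ and $v':P_{n-1}(X_0)\to W^*$ with $\|u''\|\le\alpha$ and $\|v'\|\le\alpha/\delta$. On $P_n(X_0)$ the operator $u'-u''-v'\partial$ takes values in $W_0^\perp$, which is finite dimensional. Hence
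$$
u\rho_n\equiv bu''+bv'\partial\qquad\text{on }P_n(X_0).
$$

Restrict $\rho$ to $P_\bullet(X_0)$ and apply Lemma~\ref{back}. Since $u\partial$ is compact,
$$
u\equiv u\rho_n\psi_n+u\partial h_n+uh_{n-1}\partial\equiv bu''\psi_n+\big(bv'\psi_{n-1}+uh_{n-1}\big)\partial.
$$
The first summand has norm at most $b\alpha c_n=1/2$. This proves the claim, with $\lambda=c_n+1/(2\delta)$.

\medskip

Now let $u\partial$ be compact. The operator $u_1\partial$ given by the claim is again compact, so we can iterate. We obtain
$$
u\equiv u_k+(v_1+\dots+v_k)\partial,\qquad\|u_k\|\le2^{-k}\|u\|,\qquad\|v_k\|\le2^{1-k}\lambda\|u\|.
$$
Put $v=\sum v_k$. Then $u-v\partial$ is a norm limit of compact operators, so it is compact. Thus \eqref{eq:calkin} is exact in degree $n$. \qed

\section{Applications to short exact sequences}\label{sec:appl}

\subsection{Singular sequences}
The next lemma is a form of \cite[Proposition 4.5]{ccst}. We include a proof because we need its last assertion.

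\begin{lem}\label{nonsing}
Let $0\to Y\to Z\to X\to0$ be compact, with $X$ infinite dimensional. Then the quotient map has a bounded linear right inverse on some infinite dimensional subspace of $X$. If $X=c_0$, this subspace can be taken to be spanned by a subsequence of the unit basis.
\end{lem}

\begin{proof}
The sequence is the pushout of $0\to K\to P_0\to X\to0$ by a compact operator $\tau:K\to Y$. Embed $Y$ in a space $I=\ell_\infty(\Gamma)$. Then $\tau$ extends to a compact operator $P_0\to I$, which induces a compact $\sigma:X\to I/Y$. Our sequence is the pullback of $0\to Y\to I\to I/Y\to0$ by $\sigma$; see \cite[Theorem 3]{cgs}.

Choose a normalized basic sequence $(x_k)$ with $\sum\|\sigma x_k\|<\infty$. In $c_0$ a subsequence of the unit basis will do. On the closed span of the $x_k$ the operator $\sigma$ is nuclear, so it lifts to $I$. Hence the pullback splits over that span.
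\end{proof}

\begin{cor}\label{l1}
Let $Y$ be isomorphic to $\ell_1$ or, more generally, to the dual of a subspace of $c_0$. Then no sequence $0\to Y\to Z\to X\to0$ with $X$ infinite dimensional is singular.
\end{cor}

\begin{proof}
If $X$ contains a copy of $\ell_1$, that copy lifts by projectivity. Otherwise the sequence is compact, by the second assertion of Theorem~\ref{main} in case (a).
\end{proof}

\begin{cor}\label{c0}
Let $Y$ be complemented in $W^*$, where $W$ contains no copy of $\ell_1$ or is a $C^*$-algebra. In every sequence $0\to Y\to Z\to c_0\to0$, some subsequence of the unit basis of $c_0$ lifts to a sequence equivalent to it. In particular, if $Y\subset Z$ and $Z$ contains no copy of $c_0$, then neither does $Z/Y$.
\end{cor}

\begin{proof}
Combine cases (a) and (c) of Theorem~\ref{main} with Lemma~\ref{nonsing}.
\end{proof}

This applies to reflexive spaces and separable duals. It also applies to the spaces $L_1(\mu)$ and to preduals of von Neumann algebras, which are complemented in their biduals.

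We can now show that the Kalton--Peck sequences occupy the only exponents at which singularity is possible.

\begin{thm}\label{lplq}
Let each of $X,Y$ be $c_0$ or one of the spaces $\ell_p$, $1\le p<\infty$. There is a singular sequence of Banach spaces $0\to Y\to Z\to X\to0$ if and only if $X=Y=\ell_p$ with $1<p<\infty$.
\end{thm}

\begin{proof}
The existence is due to Kalton and Peck \cite{kp}. Every sequence splits if $X=\ell_1$ and, by Sobczyk's theorem, if $Y=c_0$. If $Y=\ell_q$ and $X$ is $c_0$ or $\ell_p$ with $p>q$, apply Theorem~\ref{main}(b) and Lemma~\ref{nonsing}.

There remains the case $X=\ell_p$, $Y=\ell_q$ with $1<p<q<\infty$. Here we use a blocking argument, in the spirit of the type estimates in \cite{kalton}. Renorm $Z$ so that $\pi:Z\to\ell_p$ is a metric quotient. There is $C$ such that $\|\sum y_i\|\le C(\sum\|y_i\|^q)^{1/q}$ for disjointly supported $y_i\in Y$. Extend the coordinate functionals of $Y$ to $Z$, and let $V_n$ be the common kernel of the first $n$ extensions. Let $U_n\subset\ell_p$ be the subspace that Lemma~\ref{five} associates with $V_n$.

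We choose integers $0=n_0<n_1<\cdots$, successive finitely supported unit vectors $x_i\in U_{n_0}\cap\dots\cap U_{n_{i-1}}$, and $z_i\in V_{n_{i-1}}$ with $\pi z_i=x_i$ and $\|z_i\|\le5$. We require:
\begin{itemize}
\item[$(*)$] for $l\le i$, each vector $\sum_{j=l}^i\xi_jz_j$ is within $6\|\xi\|_p$ of a vector of $Y$ supported in $(n_{l-1},n_i]$.
\end{itemize}
Only the choice of $n_i$ needs justification. The vector in $(*)$ lies in $V_{n_{l-1}}$ and its image lies in $U_{n_{l-1}}$. So it is within $5\|\xi\|_p$ of $Y\cap V_{n_{l-1}}$. By compactness of finite dimensional spheres, every large enough $n_i$ gives $(*)$.

Fix an integer $M$ with $CM^{1/q-1/p}\le1/2$. Given $N$, let $\lambda$ be the norm of $\xi\mapsto\sum_{j\le N}\xi_jz_j$ on $\ell_p^N$, and let $\|\xi\|_p=1$. For $k=1,\dots,M$, remove the first index at which the partial sums of $\sum|\xi_j|^p$ reach $k/M$. What remains of $\xi$ consists of at most $M$ pieces, supported on disjoint intervals, each of norm at most $M^{-1/p}$. By $(*)$, their images are within $6M^{-1/p}$ of disjointly supported vectors of $Y$, of norm at most $(\lambda+6)M^{-1/p}$. Hence
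$$
\lambda\le5M+6M+C(\lambda+6)M^{1/q-1/p},
$$
and $\lambda\le22M+6$ for every $N$. So $x_j\mapsto z_j$ defines a bounded right inverse of $\pi$ on the closed span of the $x_j$.
\end{proof}

\subsection{The classical spaces}
For $1<p<\infty$ and $1\le q<\infty$ put
\begin{gather*}
s(c_0)=\infty,\quad s(\ell_p)=p,\quad s(L_p)=\min(p,2),\quad s(C[0,1])=s(\ell_\infty)=2,\\
t(\ell_q)=q,\quad t(L_q)=\max(q,2).
\end{gather*}
For these spaces Theorem~\ref{main} is sharp.

\begin{thm}\label{classical}
Let $X$ be a space in the first line and $Y$ a space in the second. The following are equivalent:
\begin{itemize}
\item[(i)] $s(X)>t(Y)$;
\item[(ii)] $\eta^n:\Ext^n_\fK(X,Y)\to\Ext^n(X,Y)$ is bijective for all $n\ge0$;
\item[(iii)] every operator $X\to Y$ is compact;
\item[(iv)] $\eta^1$ is surjective;
\item[(v)] $\eta^1$ is injective.
\end{itemize}
\end{thm}

In particular $\eta^1$ is not injective for $X=Y=\ell_2$, a case singled out in \cite{ccst}.

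The proof uses a finite dimensional version of a construction from \cite{cs}. Let $\Omega_mx=x\log(\|x\|/|x|)$ be the Kalton--Peck map on $\ell_2^m$. There is an absolute constant $Q$ such that $\|\sum\Omega_mx_i\|\le Q\sum\|x_i\|$ for every finite family with $\sum x_i=0$; see \cite{kp,hmbst}. Treating separately the coordinates above and below $\|x\|/m$, one also gets $\|\Omega_mx\|\le(1+\log m)\|x\|$.

Define $R_m:L_\infty(\Delta_m)\to\ell_2^m$ and $J_m:\ell_2^m\to L_1(\Delta_m)$ by $R_mf=(\E f\eps_j)_j$ and $J_mx=\sum x_j\eps_j$. Put $\Phi_m=J_m\Omega_mR_m$.

\begin{lem}\label{log}
If $L$ is linear and $\|\Phi_mf-Lf\|_1\le D\|f\|_\infty$ for all $f$, then $D\ge c\log m$, where $c>0$ is an absolute constant.
\end{lem}

\begin{proof}
The map $\Phi_m$ commutes with translations. After averaging, we may therefore assume that $L$ is a Fourier multiplier. Since $\Phi_m$ vanishes on every character, the symbol of $L$ is bounded by $D$. Thus $\|Lf\|_1\le\|Lf\|_2\le D\|f\|_\infty$, and $\|\Phi_mf\|_1\le2D\|f\|_\infty$.

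The function $f=\Im\prod_j(1+i\eps_j/\sqrt m)$ satisfies $\|f\|_\infty\le\sqrt e$ and $\Phi_mf=\frac{\log m}{2\sqrt m}\sum_j\eps_j$. Apply Khintchine's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
Write $s=s(X)$ and $t=t(Y)$. We first show that (i) implies (ii). If $X$ is $C[0,1]$ or $\ell_\infty$, then $Y=\ell_q$ with $q<2$, and the second assertion of Theorem~\ref{main} applies in case (c). If $Y=L_1$, then $s>2$; use (c) with $W=L_\infty$ and the fact that $L_1$ is complemented in $L_\infty^*$. In all other cases use (b).

Clearly (ii) implies (iii), (iv) and (v). So we assume that $s\le t$ and show that these three conditions fail. The complex case follows from the real one by complexifying the resolution, so we use real scalars.

Given a sequence $(m_k)$ of integers greater than $1$, put $E_r=(\bigoplus_k\ell_2^{m_k})_{\ell_r}$. We claim that there are operators
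$$
R:X\to E_s,\quad J:E_t\to Y,\quad A_k:L_\infty(\Delta_{m_k})\to X,\quad B_k:Y\to L_1(\Delta_{m_k})
$$
such that the $A_k$ and $B_k$ are uniformly bounded, $B_k\to0$ pointwise, and
$$
(RA_kf)_k=R_{m_k}f,\qquad B_kJy=J_{m_k}y_k.
$$
We use standard isomorphisms, for which see \cite{ak}. Note that $1<s\le t<\infty$.
\begin{itemize}
\item If $X$ is reflexive, it contains a complemented copy of $\ell_s\simeq E_s$. Let $R$ be the projection, and let $A_k$ be $R_{m_k}$ followed by the inclusion of the $k$-th summand.
\item Otherwise $X$ is isomorphic to $C(\Delta)$ or $L_\infty(\Delta)$, where $\Delta=\prod_k\Delta_{m_k}$. Let $R$ take all Rademacher coefficients, and let $A_k$ be the natural inclusion.
\item If $Y$ is reflexive, it contains a complemented copy of $E_t$. Let $J$ be the inclusion, and let $B_k$ be the projection onto the $k$-th summand followed by $J_{m_k}$.
\item Otherwise $Y\simeq L_1(\Delta)$. Let $J$ form Rademacher series, and let $B_k$ be the conditional expectation onto the $k$-th factor minus the mean.
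\end{itemize}

Observe that $\|B_k\kappa\|\to0$ for every compact operator $\kappa$ with values in $Y$. Since $E_s\subset E_t$, the operator $JR$ is defined. It is not compact, because $B_kJRA_k=J_{m_k}R_{m_k}$ has norm one. So (iii) fails.

For a bounded scalar sequence $(\omega_k)$ define $u:P_1(X)\to Y$ by
$$
ue_z=J\Big(\omega_k\sum_{x\in\Gamma_0}z(x)\,\Omega_{m_k}\big((Rx)_k\big)\Big)_{k\ge1}\qquad(z\in\Gamma_1).
$$
Since $\sum_xz(x)x=0$, the $k$-th entry has norm at most $Q|\omega_k|\sum_x|z(x)|\,\|(Rx)_k\|$. Hence $\|u\|\le Q\|J\|\|R\|\sup|\omega_k|$. The formula is linear in $z$, so $u\partial=0$.

Suppose that $u=v\partial+\kappa$, and define positively homogeneous maps
$$
\Psi_kf=\omega_k\Phi_{m_k}f-B_kv[A_kf]\qquad(f\in L_\infty(\Delta_{m_k})).
$$
If $\sum f_i=0$, then $z=\sum[A_kf_i]$ lies in $\ker d_0$, and $B_ku[z]=\omega_k\sum\Phi_{m_k}f_i$. Therefore
\begin{equation}\label{eq:Psi}
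\Big\|\sum_i\Psi_kf_i\Big\|=\|B_k\kappa[z]\|\le\|B_k\kappa\|\,\|A_k\|\sum_i\|f_i\|.
\end{equation}
Note also that a positively homogeneous map $\Psi$ is linear if $\sum\Psi f_i=0$ whenever $\sum f_i=0$.

\smallskip

\emph{Failure of} (iv). Take $\omega_k=1$, and let each $m\ge2$ occur infinitely often in $(m_k)$. If $\eta^1$ were onto, we would have $u=v\partial+\kappa$ with $\kappa$ compact. Put $D=\|v\|\sup_k\|A_k\|\|B_k\|$ and fix $m$. The maps $\Psi_k$ with $m_k=m$ satisfy $\|\Psi_kf-\Phi_mf\|\le D\|f\|$. So they have a pointwise cluster point $L$ as $k\to\infty$, and $L$ is linear by \eqref{eq:Psi}. Lemma~\ref{log} gives $D\ge c\log m$ for all $m$, which is absurd.

\smallskip

\emph{Failure of} (v). Take $m_k=k+1$ and $\omega_k=1/\log m_k$. Truncating $(\omega_k)$ shows that $u$ is a norm limit of finite rank operators. Moreover $u=v_0\partial$, where
$$
v_0e_x=J\big(\omega_k\Omega_{m_k}((Rx)_k)\big)_k
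$$
defines a bounded operator on $P_0(X)$. So the class of $u$ lies in $\ker\eta^1$. If it were zero, we would have $u=v\partial$ with $v$ compact. By \eqref{eq:Psi} with $\kappa=0$, each $\Psi_k$ would be linear. Lemma~\ref{log} would give $\|B_kv\|\|A_k\|\ge c$ for all $k$, whereas $\|B_kv\|\to0$.
\end{proof}

\section{Some remarks and open problems}\label{sec:remarks}

\subsection*{Degree zero is not enough}
Let $\pi:\ell_1\to c_0$ be a quotient map with kernel $K$, and put $Z=(\pi^{**})^{-1}(c_0)$. The space $\ell_1^{**}$ contains no copy of $c_0$. Hence every operator $c_0\to K^{**}$ is compact, while the sequence
$$
0\longrightarrow K^{**}\longrightarrow Z\longrightarrow c_0\longrightarrow0
$$
is singular and so is not compact. Thus the bijectivity of $\eta^0$ does not imply that of $\eta^1$, even when $X=c_0$ and $Y$ is a dual space.

\begin{prob}
Is $(c_0,Y)$ a Pitt pair for every Banach lattice $Y$ that contains no copy of $c_0$?
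\end{prob}

\subsection*{Duality}
Problem 4 of \cite{ccst} asks whether the map $\Ext_\fK(X,Y)\to\Ext_\fK(Y^*,X^*)$ given by taking adjoints is always injective or always surjective.

\begin{prop}
This map can fail to be injective, and it can fail to be surjective.
\end{prop}

\begin{proof}
Let $K=\ker d_0\subset P_0(X)$. The map sends the class of a compact $\tau:K\to Y$ to the class of $\tau^*:Y^*\to K^*$ modulo operators with a compact lifting to $P_0^*$. Transposition identifies $\fK(Y^*,K^*)$ with $\fK(K,Y^{**})$, and turns compact liftings into compact extensions. So the map is the one induced by the inclusion $Y\subset Y^{**}$. With $E=Y^{**}/Y$, it is the third arrow of the exact sequence
$$
\fK(X,Y^{**})\to\fK(X,E)\to\Ext_\fK(X,Y)\to\Ext_\fK(X,Y^{**})\to\Ext_\fK(X,E).
$$
By a theorem of Lindenstrauss \cite{lind}, every separable $E$ is isomorphic to $Y^{**}/Y$ for some $Y$ whose bidual has a basis.

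First let $E$ be a separable space without the approximation property. For some $X$ there is a compact operator $X\to E$ that is not a limit of finite rank operators. It has no compact lifting to $Y^{**}$, since $Y^{**}$ has a basis. So the third arrow is not injective.

Now let $X=E=\ell_2$. By local reflexivity, the finite dimensional subspaces of $E$ lift to $Y^{**}$ with a uniform bound. Every compact operator $K\to\ell_2$ is an absolutely convergent sum of finite rank operators, and therefore has a compact lifting to $Y^{**}$. So the last arrow is onto. Its range is nonzero by Theorem~\ref{classical}, and so the third arrow is not surjective.
\end{proof}

\subsection*{Twisted Hilbert spaces}
The known nontrivial sequences \eqref{eq:test} are built from twisted Hilbert spaces, and \cite{cs,ccst} raise the possibility that this is no accident. Theorem~\ref{main} shows that all sequences \eqref{eq:test} are compact, but it does not settle the following question.

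\begin{prob}
Is every element of $\Ext(c_0,\ell_1)$ obtained from an element of $\Ext(\ell_2,\ell_2)$ by pullback and pushout?
\end{prob}

\end{document}
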